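\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*),leftmargin=*}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{technicaltheorem}[equation]{Technical Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\IA}{\mathbb{A}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IG}{\mathbb{G}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\res}{res}
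\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\title[Gauss congruences and Milnor $K$-theory]{Gauss congruences for rational functions and Milnor $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B50, 11A07, 19D45, 14G05}

\begin{document}

\begin{abstract}
Beukers, Houben, and Straub asked whether every rational function whose coefficients satisfy the Gauss congruences is a linear combination of logarithmic Jacobian determinants.
We prove this for all rational functions of two variables, and we compute the dimension of the space of such functions with any given denominator.
In more variables we obtain the same conclusion for several classes of denominators.
For arbitrary rational functions in any number of variables, we characterize the Gauss congruences by $p$-adic approximation with logarithmic Jacobians, and we show that they are preserved by all rational changes of variables, which settles a second problem left open by the same authors.
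\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper uses Milnor $K$-theory to determine which rational functions satisfy the Gauss congruences.
These congruences generalize Fermat's little theorem.
They hold for traces of powers of integer matrices, for numbers of periodic points, and for the Ap\'ery numbers.
The rational functions of one variable that satisfy them were classified by Minton~\cite{Minton}.
In several variables the problem was taken up by Beukers, Houben, and Straub~\cite{BHS}, and related congruences are studied in \cite{Straub,BV}.

Let $K=\IQ(x_1,\dotsc,x_n)$, and expand each $f\in K$ as an iterated Laurent series $\sum_{k\in\IZ^n}f_kx^k$ in $\IQ((x_1))\dotsb((x_n))$.
One says that $f$ satisfies the \emph{Gauss congruences at the prime~$p$} if its coefficients are $p$-integral and
\[
f_{p^rk}\equiv f_{p^{r-1}k}\pmod{p^r}
\qquad\text{for all $k\in\IZ^n$ and $r\ge1$.}
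\]
If this holds for almost all~$p$, meaning all but finitely many, then $f$ has the \emph{Gauss property}.
This notion does not depend on which Laurent expansion of~$f$ is used~\cite[Proposition~3.4]{BHS}.

The basic examples are the \emph{logarithmic Jacobians}
\[
J(g_1,\dotsc,g_n)=\frac{x_1\dotsm x_n}{g_1\dotsm g_n}\det\Bigl(\frac{\partial g_j}{\partial x_i}\Bigr),
\qquad g_1,\dotsc,g_n\in K^\times,
\]
which have the Gauss property by~\cite[Theorem~1.1]{BHS}.
Question~1.2 of that paper asks whether every rational function with the Gauss property is a $\IQ$-linear combination of logarithmic Jacobians.
(The smaller determinants allowed there are obtained by taking $g_j=x_j$ for some~$j$.)
For $n=1$ this is Minton's theorem.
In~\cite{BHS} it is proved for denominators that are linear in all but one of the variables, and for denominators of degree two in two variables.

Our main result answers the question in two variables, with no restriction on the denominator.

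\begin{theorem}[two variables]\label{two}
For $f\in\IQ(x_1,x_2)$ the following are equivalent:
\begin{enumerate}
\item\label{i:Gauss} $f$ has the Gauss property;
\item\label{i:modp} for almost all primes~$p$, we have $f_{pk}\equiv f_k\pmod p$ for all~$k$;
\item\label{i:Jac} $f$ is a $\IQ$-linear combination of logarithmic Jacobians.
\end{enumerate}
\end{theorem}

This leads to a count of the functions with a given denominator.
Let $Q\ne0$ be a Laurent polynomial in two variables over~$\IQ$, and let $Z_1,\dotsc,Z_s$ be the irreducible components of its zero locus in the torus $T=\IG_{m,\IQ}^2$.
Let $U(Q)$ be the group of all $(u_i)\in\prod_i\IQ(Z_i)^\times$ such that $\sum_i\divi(u_i)=0$ as a zero-cycle on~$T$.
If the zero locus is smooth, this is just its group of units.
Let $\rho(Q)$ be the rank of $U(Q)$ modulo the tuples of constants, where a constant is an element algebraic over~$\IQ$.

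\begin{corollary}[dimension formula]\label{dimension}
The Laurent polynomials $P$ over~$\IQ$ for which $P/Q$ has the Gauss property form a vector space of dimension $1+\rho(Q)$.
\end{corollary}

When $Q$ is linear in each variable, the Gauss property of~$P/Q$ depends only on Newton polytopes~\cite[Theorem~1.4]{BHS}.
In general it depends on the arithmetic of the curves~$Z_i$, as the following family shows.

\begin{proposition}\label{elliptic}
Let $Y^2+a_1XY+a_3Y=X^3+a_2X^2+a_4X$ define an elliptic curve~$E$ over~$\IQ$, with $a_3\neq0$.
There is a $\lambda\in\IQ$ such that
\[
\frac{(1+\lambda x)\,y}{1+(a_3+a_1x)\,y-(a_4x+a_2x^2+x^3)\,y^2}
\]
has the Gauss property if and only if $(0,0)$ is a torsion point of~$E$.
In that case $\lambda$ is unique.
\end{proposition}

In more variables we answer the question for three classes of denominators.
The first of them extends the class treated in~\cite[Theorem~1.5]{BHS}.

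\begin{theorem}[more variables]\label{more}
Let $n\ge3$ and $f=P/Q$, where $P$ is a Laurent polynomial and $Q$ is a polynomial over~$\IQ$.
Conditions \ref{i:Gauss}, \ref{i:modp}, and~\ref{i:Jac} of Theorem~\ref{two} are equivalent for~$f$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item\label{i:linear} $Q$ has degree at most one in each of $x_3,\dotsc,x_n$;
\item\label{i:three} $n=3$ and all irreducible components over~$\Qbar$ of the surface $Q=0$ are uniruled, for example because they have degree at most three;
\item\label{i:snc} the projective closure of $Q=0$ and the $n+1$ coordinate hyperplanes form a simple normal crossings divisor in $\IP^n_{\Qbar}$, and the degrees $d_i$ of its components satisfy $\sum_i(d_i-1)\le2$.
\end{enumerate}
\end{theorem}

The next two results hold for all~$n$ and all denominators.
The first says that logarithmic Jacobians account for all Gauss congruences, up to $p$-adic approximation.
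Write $v_p(k)=\min_iv_p(k_i)$ for $k\in\IZ^n$.
A Laurent polynomial over~$\IZ$ is called \emph{monic} if its lowest term, in the lexicographic order underlying our expansions, has coefficient~$1$.

\begin{theorem}[approximation]\label{approximation}
Let $f=P/Q$ with $P,Q\in\IZ[x_1,\dotsc,x_n]$, and let $p$ be a prime not dividing the coefficient of the lowest term of~$Q$.
Then $f$ satisfies the Gauss congruences at~$p$ if and only if for every $r\ge1$ there is a $\IZ$-linear combination $g$ of logarithmic Jacobians of monic Laurent polynomials such that
\[
f_k\equiv g_k\pmod{p^{\min(r,\,v_p(k)+1)}}
\qquad\text{for all $k\in\IZ^n$.}
\]
\end{theorem}

It is observed in~\cite{BHS} that a positive answer to their question would make the Gauss property invariant under arbitrary substitutions.
This invariance is proved there when each $g_j$ depends only on~$x_j$~\cite[Theorem~1.6]{BHS}, and is left open otherwise.
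We prove it unconditionally.

\begin{theorem}[substitution]\label{substitution}
Let $g_1,\dotsc,g_n\in K$ be algebraically independent.
If $f\in K$ has the Gauss property, then so does $J(g_1,\dotsc,g_n)\cdot f(g_1,\dotsc,g_n)$.
\end{theorem}

All of these results are proved by passing from $f$ to the differential form
\[
\omega_f=f\,\dlog x_1\wedge\dotsb\wedge\dlog x_n .
\]
In this language Theorem~\ref{more}\ref{i:snc} is an instance of a more general statement.
If $D$ is a simple normal crossings divisor on a smooth variety~$X$ over a number field, the \emph{strata} of $(X,D)$ are the irreducible components of~$X_{\Qbar}$ and of all intersections of components of~$D_{\Qbar}$.

\begin{technicaltheorem}\label{technical}
Let $f\in K$.
Suppose that there are a smooth projective variety $X$ with function field~$K$ and a simple normal crossings divisor $D\subset X$ such that $\omega_f$ is regular on $X-D$ and all strata of dimension at least two are uniruled.
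Then conditions \ref{i:Gauss}, \ref{i:modp}, and~\ref{i:Jac} of Theorem~\ref{two} are equivalent for~$f$.
\end{technicaltheorem}

\begin{remark}[ingredients]
The proofs combine Kato's theorem on logarithmic forms in characteristic~$p$, Milnor's computation of the $K$-groups of a rational function field, and the theorem of D.~V. and G.~V. Chudnovsky on differential equations of order one.
The last of these was applied to Gauss congruences for algebraic series in one variable by Delaygue and Rivoal~\cite{DR1,DR2}, who also consider congruences modulo~$p$ alone.
The description of congruences by means of Frobenius lifts and exact forms, which we use in Section~\ref{APPROX}, goes back to Katz~\cite{Katz} and is developed in~\cite{BV}.
\end{remark}

\begin{remark}[what remains open]
We do not answer \cite[Question~1.2]{BHS} for arbitrary denominators in $n\ge3$ variables.
By Lemmas~\ref{permanence} and~\ref{ruled}, it would be enough to extend Corollary~\ref{curves} from curves to varieties of dimension~$n-1$.
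We cannot do this for surfaces that are not uniruled.
\end{remark}

\section{Preliminaries}

Here we set up notation and state the three theorems on which the proofs rest.

\subsection{Symbols and residues}
Let $F$ be a finitely generated field, of transcendence degree~$n$ over its prime field.
All differentials are absolute, so $\Omega^n_F$ is one-dimensional over~$F$.
There is a homomorphism
\[
\dlog\colon K^M_n(F)\longrightarrow\Omega^n_F,
\qquad
\{u_1,\dotsc,u_n\}\longmapsto\dlog u_1\wedge\dotsb\wedge\dlog u_n ,
\]
where $\dlog u=du/u$.
We call $\omega\in\Omega^n_F$ \emph{symbolic} if it lies in the span of the image of~$\dlog$ over the prime field.
Since $\omega_{J(g_1,\dotsc,g_n)}=\dlog\{g_1,\dotsc,g_n\}$, a function $f\in K$ is a $\IQ$-linear combination of logarithmic Jacobians if and only if $\omega_f$ is symbolic.

By a \emph{divisor} of~$F$ we mean the local ring $A$ of a prime divisor on a smooth variety over the prime field with function field~$F$.
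Let $t$ be a uniformizer and $\kappa$ the residue field.
A form $\omega\in\Omega^n_F$ has \emph{at most a simple pole} at~$A$ if $t\omega\in\Omega^n_A$.
Then $\omega=\dlog t\wedge\eta$ with $\eta\in\Omega^{n-1}_A$, and the \emph{residue} $\res_A\omega$ is the image of~$\eta$ in~$\Omega^{n-1}_\kappa$.
The residue induces an isomorphism $t^{-1}\Omega^n_A/\Omega^n_A\cong\Omega^{n-1}_\kappa$.

The group $K^M_n(F)$ is generated by the elements $\{t,u_2,\dotsc,u_n\}$ and $\{u_1,\dotsc,u_n\}$ with $u_i\in A^\times$.
The tame symbol $\partial_A\colon K^M_n(F)\to K^M_{n-1}(\kappa)$ sends these to $\{\bar u_2,\dotsc,\bar u_n\}$ and to~$0$, respectively.
Hence symbolic forms have at most simple poles, and
\begin{equation}\label{eq:res}
\res_A\circ\dlog=\dlog\circ\,\partial_A .
\end{equation}
In particular, residues of symbolic forms are symbolic.

\begin{theorem}[{Milnor \cite[Theorem~2.3]{Milnor}}]\label{Milnor}
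For any field~$F$, the tame symbols at the monic irreducible polynomials $\pi\in F[t]$ define a surjection
\[
K^M_n(F(t))\longrightarrow\bigoplus_\pi K^M_{n-1}(F[t]/\pi).
\]
\end{theorem}

\subsection{Expansions at a prime}\label{EXP}
Fix a prime~$p$.
Let $\CO\subset K$ be the localization of $\IZ[x_1,\dotsc,x_n]$ at the prime ideal~$(p)$.
Its residue field is $L=\IF_p(x_1,\dotsc,x_n)$.
The ring $\CO$ carries the derivations $\theta_i=x_i\,\partial/\partial x_i$ and the endomorphism $\varphi$ with $\varphi(x_i)=x_i^p$.
They satisfy
\[
\varphi(h)\equiv h^p\pmod{p\CO}
\qquad\text{and}\qquad
\theta_i\varphi=p\,\varphi\theta_i .
\]

In the ring $(\IZ/p^r)((x_1))\dotsb((x_n))$ every element that is nonzero modulo~$p$ is a unit.
So $\CO$ maps to this ring for each~$r$, and in the limit every $h\in\CO$ acquires coefficients $h_k\in\IZ_p$.
We have $(\theta_ih)_k=k_ih_k$ and $(\varphi h)_{pk}=h_k$.
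If $h=P/Q$ with $P,Q\in\IZ[x_1,\dotsc,x_n]$ and $p$ does not divide the coefficient of the lowest term of~$Q$, then $Q$ is a unit in $\IZ_{(p)}((x_1))\dotsb((x_n))$, and so these coefficients agree with those of the introduction.
For a fixed $h\in K$ this applies to almost all~$p$.

For $r\ge0$, each $h\in L$ can be written uniquely as
\begin{equation}\label{eq:basis}
h=\sum_{a\in\{0,\dotsc,p^r-1\}^n}x^a\varphi^r(u_a),
\qquad u_a\in L .
\end{equation}
The Cartier operator $C\colon L\to L$ sends $h$ to the element $u_0$ for $r=1$.
Thus $(Ch)_k=h_{pk}$, and $C^rh=u_0$ in~\eqref{eq:basis} for any~$r$.

\begin{theorem}[{Kato \cite{Kato}; see also \cite[Theorem~2.1]{BK}}]\label{Kato}
For a field $F$ of characteristic~$p$, the image of $\dlog\colon K^M_n(F)\to\Omega^n_F$ is the kernel of the map
\[
\Omega^n_F\longrightarrow\Omega^n_F/d\Omega^{n-1}_F,
\qquad
h\dlog\{u_1,\dotsc,u_n\}\longmapsto(h^p-h)\dlog\{u_1,\dotsc,u_n\}.
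\]
\end{theorem}

\begin{corollary}\label{fixed}
If $h\in L$ and $Ch=h$, then $\omega_h$ is symbolic.
More precisely, $h$ is the reduction of a $\IZ$-linear combination of logarithmic Jacobians of monic Laurent polynomials.
\end{corollary}

\begin{proof}
Use \eqref{eq:basis} with $r=1$.
Since $u_0=h$, we have $h-h^p=\sum_{a\ne0}x^a\varphi(u_a)$.
If $a_i\ne0$, then $x^a\varphi(u_a)=\theta_i\bigl(a_i^{-1}x^a\varphi(u_a)\bigr)$.
So $\omega_{h^p-h}$ is exact, and Theorem~\ref{Kato} applies.
For the second statement, note that $L^\times$ is generated by $\IF_p^\times$ and the reductions of monic polynomials.
\end{proof}

\subsection{Differential equations of order one}
The following is the rank one case of Grothendieck's $p$-curvature conjecture for curves.

\begin{theorem}[{D.~V. and G.~V. Chudnovsky \cite{CC}; see also \cite[Section~2.4]{Bost}}]\label{Chudnovsky}
Let $\eta$ be a rational $1$-form on a smooth, geometrically connected curve over a number field.
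Suppose that, for almost all primes of that number field, the reduction of~$\eta$ equals $\dlog u$ for some nonzero rational function $u$ on the reduced curve.
Then $\eta=\dlog y$ for some nonzero function $y$ that is algebraic over the function field of the curve.
\end{theorem}

\section{Approximation and substitution results}\label{APPROX}

Theorems \ref{approximation} and~\ref{substitution} both follow from a description of the Gauss congruences at a single prime that does not mention the coordinates.
We keep the notation of Subsection~\ref{EXP}.
The module $\Omega^1_\CO$ is free on the forms $\dlog x_i$.
So $h\mapsto\omega_h$ identifies $\CO$ with~$\Omega^n_\CO$, and it identifies the $\IZ_{(p)}$-submodule
\[
B=\theta_1\CO+\dotsb+\theta_n\CO
\]
with $d\Omega^{n-1}_\CO$.
Let $M\subset\CO$ be the $\IZ$-span of the logarithmic Jacobians of monic Laurent polynomials.
Let $S\subset\Omega^n_\CO$ be the $\IZ$-span of the forms $\dlog\{u_1,\dotsc,u_n\}$ with $u_j\in\CO^\times$.

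\begin{theorem}\label{intrinsic}
For $f\in\CO$ the following are equivalent:
\begin{enumerate}
\item\label{j:coeff} $f_{pk}\equiv f_k\pmod{p^{v_p(k)+1}}$ for all $k\neq0$;
\item\label{j:monic} $f\in M+pB+p^r\CO$ for all $r\ge0$;
\item\label{j:forms} $\omega_f\in S+p\,d\Omega^{n-1}_\CO+p^r\Omega^n_\CO$ for all $r\ge0$.
\end{enumerate}
\end{theorem}

Condition \ref{j:coeff} is a restatement of the Gauss congruences at~$p$.

\begin{proof}
Monic Laurent polynomials are units of~$\CO$, so \ref{j:monic} implies~\ref{j:forms}.

Assume~\ref{j:forms}.
We claim that
\begin{equation}\label{eq:exact}
\varphi(f)-f\in B+p^r\CO\qquad\text{for all $r$.}
\end{equation}
For a given $r$ it is enough to check this on each of the three summands in~\ref{j:forms}.
It is clear on~$p^r\CO$, and it holds on $pB$ because $\varphi(p\,\theta_ih)=\theta_i\varphi(h)$.
If $u\in\CO^\times$, then $\varphi(u)=u^p(1+pw)$ for some $w\in\CO$, and so
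\[
\frac1p\,\varphi^*\dlog u=\dlog u+\frac{dw}{1+pw}\equiv\dlog u+dz\pmod{p^r\Omega^1_\CO},
\]
where
\[
z=\sum_{j=0}^{r-1}\frac{(-p)^j}{j+1}\,w^{j+1}\in\CO .
\]
Now take the wedge product of these congruences for units $u_1,\dotsc,u_n$, and put $h=J(u_1,\dotsc,u_n)$.
On the left we get $p^{-n}\varphi^*\omega_h=\omega_{\varphi(h)}$.
On the right all factors are closed, so we get $\omega_h$ plus an exact form.
This proves~\eqref{eq:exact}.
The coefficient of $x^{pk}$ in $\varphi(f)-f$ is $f_k-f_{pk}$, and in any element of~$B$ it is divisible by~$p^{v_p(k)+1}$.
Taking $r>v_p(k)$ gives~\ref{j:coeff}.

Finally assume~\ref{j:coeff}.
We prove \ref{j:monic} by induction on~$r$, the case $r=0$ being trivial.
Suppose that $f=g+pb+p^rh$ with $g\in M$, $b\in B$, and $h\in\CO$.
By what we have already shown, $g+pb$ satisfies~\ref{j:coeff}.
Hence so does~$p^rh$.
Applying this to the indices $k=p^rl$, we find that
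\[
h_{p^{r+1}l}\equiv h_{p^rl}\pmod p\qquad\text{for all $l\in\IZ^n$.}
\]
In other words, $C^r\bar h\in L$ is fixed by~$C$.
By Corollary~\ref{fixed} it is the reduction of some $g'\in M$.
Then $C^r(\bar h-\bar g')=0$, so \eqref{eq:basis} gives
\[
h\equiv g'+\sum_{a\ne0}x^a\varphi^r(u_a)\pmod{p\CO}
\]
with $u_a\in\CO$ and $0\le a_i<p^r$.
For each $a\ne0$ choose $i$ with $a_i\neq0$.
Then $c=p^r/a_i$ lies in $p\IZ_{(p)}$, and therefore
\[
p^rx^a\varphi^r(u_a)=c\,\theta_i\bigl(x^a\varphi^r(u_a)\bigr)-c\,p^rx^a\varphi^r(\theta_iu_a)\in pB+p^{r+1}\CO .
\]
We conclude that $f\in(g+p^rg')+pB+p^{r+1}\CO$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{approximation}]
If $f$ satisfies the Gauss congruences at~$p$, then Theorem~\ref{intrinsic} provides $g\in M$ with $f-g\in pB+p^r\CO$.
The coefficient of~$x^k$ in an element of~$pB$ is divisible by $p^{v_p(k)+1}$, and it vanishes for $k=0$.
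So $g$ is as required.

Conversely, given $k\ne0$, choose $g$ as in the statement for $r=v_p(k)+1$.
Since $g$ satisfies Theorem~\ref{intrinsic}\ref{j:coeff}, we get $f_{pk}\equiv g_{pk}\equiv g_k\equiv f_k\pmod{p^r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{substitution}]
Let $\sigma\colon K\to K$ be the homomorphism with $\sigma(x_j)=g_j$, and put $f'=J(g_1,\dotsc,g_n)\,\sigma(f)$.
Then $\omega_{f'}=\sigma^*\omega_f$.

Since the $g_j$ are algebraically independent, $J(g_1,\dotsc,g_n)\ne0$.
So for almost all~$p$ this function and all the $g_j$ are units of~$\CO$.
For such~$p$ the reductions $\bar g_j\in L$ have linearly independent differentials, and hence are algebraically independent over the perfect field~$\IF_p$.
Thus $\sigma$ sends integer polynomials that are nonzero modulo~$p$ to units of~$\CO$, and so $\sigma(\CO)\subseteq\CO$.
Condition~\ref{j:forms} of Theorem~\ref{intrinsic} is preserved by pullback along any ring endomorphism of~$\CO$.
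It holds for $\omega_f$ for almost all~$p$, and therefore also for~$\omega_{f'}$.
\end{proof}

\section{Classification in two variables}

We now prove Theorem~\ref{two} and Corollary~\ref{dimension}.
The idea is to retain from the Gauss congruences only a property that makes sense on any variety and that passes to residues.

Let $F$ be a finitely generated field of transcendence degree~$n$ over~$\IQ$.
A \emph{model} of~$F$ is a domain $R$ with fraction field~$F$ that is smooth over $\IZ[1/N]$ for some~$N$.

\begin{definition}[locally symbolic]
Let $\omega\in\Omega^n_F$, and choose a model $R$ with $\omega\in\Omega^n_R$.
We call $\omega$ \emph{locally symbolic} if, for almost all~$p$ and every prime ideal $\mathfrak p$ minimal over~$pR$, the image of $\omega$ in $\Omega^n_{\kappa(\mathfrak p)}$ is symbolic.
\end{definition}

The choice of~$R$ does not matter, because any two models agree after inverting a nonzero element in each, and such an element lies in only finitely many primes of height one.
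By Corollary~\ref{fixed}, if $f\in K$ satisfies condition~\ref{i:modp} of Theorem~\ref{two}, then $\omega_f$ is locally symbolic.

\begin{lemma}\label{permanence}
Let $\omega\in\Omega^n_F$ be locally symbolic.
\begin{enumerate}
\item\label{k:pullback} For any finite extension $F\subseteq F'$, the image of~$\omega$ in $\Omega^n_{F'}$ is locally symbolic.
\item\label{k:residue} At any divisor $A$ of~$F$, the form $\omega$ has at most a simple pole, and $\res_A\omega$ is locally symbolic.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{k:pullback}
By generic flatness there are models $R\subseteq R'$ of $F$ and~$F'$ with $R'$ flat over~$R$.
Then the primes minimal over~$pR'$ lie over primes minimal over~$pR$, and symbolic forms remain symbolic in field extensions.

\ref{k:residue}
We may assume that $\omega\ne0$.
After spreading out and localizing, we find a model $R$ of~$F$ and an element $t\in R$ such that $R/tR$ is a model of the residue field of $A=R_{(t)}$.
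We may also arrange that $\Omega^1_R$ has a basis $dt,dt_2,\dotsc,dt_n$ and that
\[
\omega=t^mu\,\dlog t\wedge dt_2\wedge\dotsb\wedge dt_n
\qquad\text{with $u\in R^\times$ and $m\in\IZ$.}
\]
Let $p$ be large, so that the ideal $(p,t)$ is proper, and let $\mathfrak q$ be any prime minimal over it.
Both $R/pR$ and $R/(p,t)$ are smooth over~$\IF_p$.
So $\mathfrak q$ contains a unique prime $\mathfrak p$ minimal over~$pR$, and $(R/pR)_{\mathfrak q}$ is a divisor of~$\kappa(\mathfrak p)$ with uniformizer~$t$ and residue field~$\kappa(\mathfrak q)$.
The image of $\omega$ in $\Omega^n_{\kappa(\mathfrak p)}$ is symbolic, so it has at most a simple pole at this divisor.
Hence $m\ge0$.
Its residue there is symbolic by~\eqref{eq:res}, and the formula for~$\omega$ shows that this residue is the image of $\res_A\omega$ in $\Omega^{n-1}_{\kappa(\mathfrak q)}$.
\end{proof}

\begin{lemma}\label{descent}
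If $\omega\in\Omega^n_F$ becomes symbolic in a finite extension $F'$ of~$F$, then $\omega$ is symbolic.
\end{lemma}

\begin{proof}
We may assume that $F'/F$ is Galois, with group~$G$.
Write $m\omega=\dlog\xi$ with $m\ge1$ and $\xi\in K^M_n(F')$.
The sum $\sum_{\sigma\in G}\sigma\xi$ is the image of the norm $N_{F'/F}\,\xi\in K^M_n(F)$; see \cite[Chapter~7]{GS}.
Since $\omega$ is $G$-invariant and $\Omega^n_F\to\Omega^n_{F'}$ is injective, $m\lvert G\rvert\,\omega=\dlog N_{F'/F}\,\xi$.
\end{proof}

\begin{corollary}\label{curves}
If $F$ has transcendence degree one, then every locally symbolic form in $\Omega^1_F$ is symbolic.
\end{corollary}

\begin{proof}
The field $F$ is the function field of a geometrically connected curve over the algebraic closure of $\IQ$ in~$F$.
For large~$p$ the fields $\kappa(\mathfrak p)$ are the function fields of the reductions of this curve at the primes above~$p$.
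A symbolic $1$-form in characteristic~$p$ is of the form $\dlog u$.
So Theorem~\ref{Chudnovsky} applies, and we conclude by Lemma~\ref{descent}.
\end{proof}

The next lemma recovers a form from its residues.
Note that each closed point of~$\IP^1_F$ defines a divisor of~$F(t)$.

\begin{lemma}\label{ruled}
Let $F$ have transcendence degree $n-1$, and let $\omega\in\Omega^n_{F(t)}$ have at most simple poles at the closed points of~$\IP^1_F$.
If the residues of~$\omega$ at all closed points of~$\IA^1_F$ are symbolic, then $\omega$ is symbolic.
\end{lemma}

\begin{proof}
Only finitely many of the residues are nonzero.
By Theorem~\ref{Milnor} and~\eqref{eq:res}, there is a symbolic form $\omega'$ with the same residues as~$\omega$ at all closed points of~$\IA^1_F$.
Then $\omega-\omega'$ is regular at these points.
So $\omega-\omega'=h\,dt\wedge\nu$, where $h\in F[t]$ and $\nu$ is a generator of~$\Omega^{n-1}_F$.
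If $h\ne0$, this form has a pole of order $\deg h+2$ at infinity.
But $\omega$ and $\omega'$ have at most simple poles there.
Hence $\omega=\omega'$.
\end{proof}

\begin{proposition}\label{surfaces}
Suppose that $F$ has a finite extension of the form $F_0(t)$, where $F_0$ has transcendence degree one and $t$ is transcendental over~$F_0$.
Then every locally symbolic form in $\Omega^2_F$ is symbolic.
\end{proposition}

\begin{proof}
By Lemma~\ref{permanence}, the image of such a form in $\Omega^2_{F_0(t)}$ has at most simple poles on~$\IP^1_{F_0}$, and its residues are locally symbolic.
The residue fields are finite over~$F_0$, so the residues are symbolic by Corollary~\ref{curves}.
Now apply Lemmas \ref{ruled} and~\ref{descent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
For any number of variables, \ref{i:Jac} implies~\ref{i:Gauss} by \cite[Theorem~1.1]{BHS} or by Theorem~\ref{intrinsic}, and \ref{i:Gauss} obviously implies~\ref{i:modp}.
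If \ref{i:modp} holds, then $\omega_f$ is locally symbolic.
By Proposition~\ref{surfaces} with $F_0=\IQ(x_1)$ it is symbolic, which is~\ref{i:Jac}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dimension}]
We use the Gersten complex
\begin{equation}\label{eq:Gersten}
K^M_2(K)\xrightarrow{\ \partial\ }\bigoplus_{Z}\IQ(Z)^\times\xrightarrow{\ \divi\ }\bigoplus_z\IZ ,
\end{equation}
where $Z$ and $z$ range over the irreducible curves and the closed points of~$T$.
It is exact in the middle.
Indeed, its middle homology is a graded piece of the group $A^1(T,K^M_*)$ of~\cite{Rost}.
For smooth~$X$, localization and homotopy invariance~\cite[Section~5 and Proposition~8.6]{Rost} give an exact sequence
\[
A^1(X,K^M_*)\longrightarrow A^1(X\times\IG_m,K^M_*)\longrightarrow A^1(X,K^M_*),
\]
and we apply this twice, starting from $A^1(\Spec\IQ,K^M_*)=0$.

Let $V$ be the space of functions $P/Q$ with the Gauss property.
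By Theorem~\ref{two}, and because symbolic forms have at most simple poles, $f$ lies in~$V$ if and only if $\omega_f$ is symbolic and regular on $T-\bigcup_iZ_i$.
Consider the map
\[
\res\colon V\longrightarrow\bigoplus_i\Omega^1_{\IQ(Z_i)},
\qquad
f\longmapsto(\res_{Z_i}\omega_f)_i .
\]
Its kernel consists of the Laurent polynomials with the Gauss property.
These are the constants, since for $k\ne0$ we get $f_k\equiv f_{pk}=0\pmod p$ for all large~$p$.

We claim that the image is the $\IQ$-span of $\dlog U(Q)$.
This span has dimension $\rho(Q)$, because the kernel of $\dlog$ consists of the constants.
Let $f\in V$, and write $m\omega_f=\dlog\xi$ with $m\ge1$.
If $Z$ is not one of the~$Z_i$, then $\dlog\partial_Z\xi=0$ by~\eqref{eq:res}, so $\partial_Z\xi$ is a constant and has trivial divisor.
As \eqref{eq:Gersten} is a complex, $(\partial_{Z_i}\xi)_i$ lies in~$U(Q)$, and its image under $\dlog$ is $m\res f$.
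Conversely, let $u\in U(Q)$, and extend it by~$1$ on all other curves.
By exactness $u=\partial\xi$ for some~$\xi$.
Then $\dlog\xi=\omega_f$ for some $f\in V$, and $\res f=\dlog u$.
\end{proof}

\section{From curves to uniruled varieties}

This section contains the proofs of Technical Theorem~\ref{technical} and Theorem~\ref{more}.
As in the proof of Theorem~\ref{two}, in each case we only have to show that if $\omega_f$ is locally symbolic, then it is symbolic.
Technical Theorem~\ref{technical} is therefore a consequence of the following result.

\begin{proposition}\label{uniruled}
Let $X$ be a smooth connected projective variety of dimension $n\ge1$ over a number field~$k$, and let $D\subset X$ be a simple normal crossings divisor.
Suppose that all strata of dimension at least two are uniruled.
Then every locally symbolic $n$-form $\omega$ that is regular on $X-D$ is symbolic.
\end{proposition}

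\begin{proof}
We use induction on~$n$.
The case $n=1$ is Corollary~\ref{curves}, so let $n\ge2$.
By Lemmas \ref{permanence}\ref{k:pullback} and~\ref{descent}, we are free to replace $k$ by a finite extension and $X$ by a connected component.
So we may assume that all strata are defined over~$k$, and likewise the family of curves chosen below.

Let $D_i$ be the components of~$D$, and let $\Sigma$ be the union of their pairwise intersections.
By Lemma~\ref{permanence}\ref{k:residue}, $\omega$ has at most a simple pole along~$D_i$ and $\res_{D_i}\omega$ is locally symbolic.
This residue is regular on $D_i-\Sigma$, so it is symbolic by the inductive hypothesis.

Since $X$ is uniruled, over $\Qbar$ there is a nonconstant map $c\colon\IP^1\to X$ such that $c^*T_X$ is globally generated.
Since $\Sigma$ has codimension at least two, we may choose $c$ to avoid~$\Sigma$; see \cite[IV.1.9 and II.3.7]{Kollar}.
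Pick $t_0\in\IP^1$ with $dc(t_0)\ne0$.
The scheme $\Hom(\IP^1,X)$ is smooth at~$c$, and its tangent space $H^0(\IP^1,c^*T_X)$ surjects onto $T_{c(t_0)}X$.
So it contains a smooth, locally closed, irreducible subvariety $Y$ of dimension $n-1$ through~$c$ whose tangent space maps onto a complement of the image of $dc(t_0)$.
After shrinking $Y$, we obtain a dominant morphism
\[
e\colon Y\times\IP^1\longrightarrow X-\Sigma .
\]
Put $F=k(Y)$, so that $F(t)$ is a finite extension of~$k(X)$.
By Lemma~\ref{permanence}, $e^*\omega$ has at most simple poles on~$\IP^1_F$.

Let $\pi$ be a closed point of~$\IA^1_F$, and let $z=e(\pi)\in X$.
If $z\notin D$, then $e^*\omega$ is regular at~$\pi$.
Otherwise $z$ lies on exactly one component~$D_i$.
Near $z$ we can then write $\omega=\dlog s\wedge\eta$, where $s$ is a local equation of~$D_i$ and $\eta$ is regular.
If $e^*s$ vanishes to order $m$ at~$\pi$, then $\res_\pi e^*\omega$ is $m$ times the pullback of $\eta|_{D_i}=\res_{D_i}\omega$ along $\Spec\kappa(\pi)\to D_i$.
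If $z$ is the generic point of~$D_i$, this pullback is symbolic.
If not, it comes from $\Omega^{n-1}_{\kappa(z)}=0$.
Thus $e^*\omega$ is symbolic by Lemma~\ref{ruled}, and $\omega$ is symbolic by Lemma~\ref{descent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{more}]
Assume that $\omega_f$ is locally symbolic.
Put $t=x_n$ and $F=\IQ(x_1,\dotsc,x_{n-1})$.

\ref{i:linear}
We use induction on~$n$, starting from Proposition~\ref{surfaces} for $n=2$.
Write $Q=Q_0+Q_1t$.
By Lemma~\ref{permanence}\ref{k:residue}, the function $f\in F(t)$ is regular at $t=0$ and at $t=\infty$, and the forms $\omega_{f(0)}$ and $\omega_{f(\infty)}$ in $\Omega^{n-1}_F$ are locally symbolic.
Each of $f(0)$ and $f(\infty)$ is a Laurent polynomial divided by $Q_0$ or by~$Q_1$.
So both forms are symbolic by the inductive hypothesis.
If $Q_0Q_1=0$, then $f$ is a Laurent polynomial in~$t$, hence $f=f(0)$ and $\omega_f=\omega_{f(0)}\wedge\dlog t$.
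Otherwise $P=P_0+P_1t$, with $f(0)=P_0/Q_0$ and $f(\infty)=P_1/Q_1$, and then
\[
\omega_f=\omega_{f(0)}\wedge\dlog t+\bigl(\omega_{f(\infty)}-\omega_{f(0)}\bigr)\wedge\dlog Q .
\]
In either case $\omega_f$ is symbolic.

\ref{i:three}
The poles of $\omega_f$ on $\IA^1_F$ lie at $t=0$ and at irreducible factors of~$Q$.
The corresponding residue fields are function fields of surfaces whose geometric components are uniruled, so they satisfy the hypothesis of Proposition~\ref{surfaces}.
The claim now follows from Lemmas \ref{permanence}\ref{k:residue} and~\ref{ruled}.
Finally, an irreducible surface of degree at most three in $\IP^3_{\Qbar}$ is rational or a cone, and hence uniruled.

\ref{i:snc}
Let $D\subset\IP^n$ be the divisor in the statement.
The form $\omega_f$ is regular outside~$D$.
A stratum of dimension $m\ge2$ is a smooth complete intersection of $n-m$ components of~$D$.
By adjunction its canonical bundle is $\CO\bigl(\sum(d_i-1)-m-1\bigr)$, where the sum is over those components.
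This degree is negative, so the stratum is a Fano variety, and Fano varieties are uniruled~\cite[Section~V.1]{Kollar}.
Hence Proposition~\ref{uniruled} applies.
\end{proof}

\section{Examples from elliptic curves}

We finish by proving Proposition~\ref{elliptic} and working out one case numerically.

\begin{proof}[Proof of Proposition~\ref{elliptic}]
Let $f$ be the function in the statement, and put
\[
W=Y^2+a_1XY+a_3Y-X^3-a_2X^2-a_4X,
\qquad
\omega_E=\frac{dX}{2Y+a_1X+a_3}.
\]
Under the substitution $X=x$, $Y=1/y$, the denominator of~$f$ becomes $W/Y^2$, and
\[
\omega_f=-\Bigl(\frac1X+\lambda\Bigr)\frac{dX\wedge dY}{W}=\dlog W\wedge\eta_\lambda,
\qquad
\eta_\lambda=\Bigl(\frac1X+\lambda\Bigr)\omega_E .
\]
On the projective line over $\IQ(X)$ with coordinate~$Y$, the only pole of~$\omega_f$ is the simple pole at $W=0$.
By Theorem~\ref{two}, Lemma~\ref{ruled}, and~\eqref{eq:res}, $f$ has the Gauss property if and only if $\eta_\lambda\in\Omega^1_{\IQ(E)}$ is symbolic.
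This means that $\eta_\lambda$ is a rational multiple of $\dlog u$ for some $u\in\IQ(E)^\times$.

The form $\eta_\lambda$ has simple poles at $z=(0,0)$ and $-z=(0,-a_3)$, with residues $1/a_3$ and $-1/a_3$, and no other poles.
So any such $u$ has divisor $m(z)-m(-z)$ with $m\ne0$, and then $2mz=0$ on~$E$.
Conversely, if $z$ has finite order~$m$, then there is a $u\in\IQ(E)^\times$ with this divisor.
The form $\eta_0-(ma_3)^{-1}\dlog u$ is then regular, so it equals $-\lambda\omega_E$ for some $\lambda\in\IQ$, and $\eta_\lambda$ is symbolic.
Uniqueness holds because $\dlog u$ is regular only for constant~$u$, so that $\omega_E$ is not symbolic.
\end{proof}

\begin{example}
Let $E$ be the curve $Y^2+Y=X^3-X^2$.
The function $h=(X+1)Y+X^2$ and its conjugate $h'=-(X+1)(Y+1)+X^2$ satisfy $hh'=-X^5$.
Near $z=(0,0)$ we have $Y=O(X^2)$, and so $h'=-1-X+O(X^2)$ and $\omega_E=(1+O(X^2))\,dX$.
Hence $u=h/h'$ has divisor $5(z)-5(-z)$, and
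\[
\dlog u=5\dlog X-2\dlog h'=\Bigl(\frac5X-2\Bigr)\omega_E .
\]
Thus $\lambda=-2/5$, and the function
\[
f=\frac{(5-2x)\,y}{1+y+x^2y^2-x^3y^2}
\]
has the Gauss property.
For instance, $f_{(1,1)}=-2$, while $f_{(3,3)}=7$, $f_{(5,5)}=-12$, and $f_{(7,7)}=5$.

On the curve $Y^2+Y=X^3-X$ the point $(0,0)$ has infinite order.
So there is no $\lambda\in\IQ$ for which $(1+\lambda x)y/(1+y+xy^2-x^3y^2)$ has the Gauss property.
\end{example}

\end{document}
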